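\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{remark}{\vspace{4pt}\noindent\textbf{Remark.}}{\qed\vspace{4pt}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\numberwithin{equation}{section}

\begin{document}
\title{Valuations and the irreducible components of arc spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We characterize all irreducible components of the arc scheme of a
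scheme of finite type over an arbitrary field, in terms of
valuations and in terms of blow-ups, without using resolution of
singularities. Over a perfect field, we also prove Kolchin's
Irreducibility Theorem for $F$-pure local complete intersections
and for a suitable birational model of any fourfold.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the decomposition of arc schemes into
irreducible components.

\bigskip

Let $X$ be a scheme of finite type over a field $k$, with arc
scheme $\LL(X)$. In characteristic zero, \textit{Kolchin's
Irreducibility Theorem} \cite[Prop.~10, p.~200]{kolchin} puts the
irreducible components of $\LL(X)$ in bijection with those of $X$.
In characteristic $p$ there can be more of them: on the surface
$x^p+yz^p=0$, the arcs inside the singular line form a component.
Reguera \cite[2.9]{Reguera} for perfect $k$, and Nicaise and Sebag
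\cite[3.15]{NS} for arbitrary $k$, proved that the theorem
survives if one discards the arcs inside the non-smooth locus
$nSm(X)$. Namely, the components of $\LL(X)\setminus\LL(nSm(X))$
correspond to the geometrically reduced components of $X$.

The discarded components are finite in number \cite[3.16]{NS}.
They were studied by Benito, Piltant and Reguera \cite{BPR}, who
call them \textit{small}. The idea of detecting them by lifting
the generic arc of a subvariety to birational models and to
valuations comes from that paper, and our term ``sharp'' is
modelled on their ``arc-sharp''. (We describe \cite{BPR} from
memory; none of our proofs relies on it.) To our knowledge, no
such test has been shown to be both necessary and sufficient in
general.

Our main result, Theorem \ref{main}, provides one, and so extends
the theorem of Nicaise and Sebag to the whole arc scheme. Passing
to the perfect closure of $k$ changes neither $X$ nor $\LL(X)$ as
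a topological space, so let $k$ be perfect. Every field containing
$k$ then has a \textit{generic arc}, and we write
$\gamma_x\in\LL(X)$ for that of the residue field $\kappa(x)$ of a
point $x\in X$. Call an extension of fields \textit{arc-separable}
if the generic arc of the smaller field lifts to the larger one.
We prove that \textit{the irreducible components of $\LL(X)$ are
exactly the closures of the arcs $\gamma_x$, where $x$ satisfies
the following equivalent conditions:}
\begin{itemize}
\item \textit{no non-trivial valuation on a subvariety of $X$ is
centered at $x$ with a residue field that is arc-separable over
$\kappa(x)$;}
\item \textit{on some blow-up of $X$ whose center has support
$\overline{\{x\}}$, no point above $x$ has a residue field that is
arc-separable over $\kappa(x)$.}
\end{itemize}
When $\overline{\{x\}}$ is a curve, arc-separable simply means
separable.

\bigskip

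We deduce this from a more precise statement. For every closed
subset $Z$ of $X$, Theorem \ref{boundary} determines which arcs in
$Z$ are limits of arcs not contained in $Z$. Its proof has to deal
with two difficulties.

The first is to extract a valuation from a specialization of arcs.
The curve selection lemma for stable points does not apply, since
our arcs may lie in the singular locus. A resolution $Y\to X$
would not settle the matter either, since the image of $\LL(Y)$
need not be closed. We construct the valuation as a limit of Gauss
valuations, in such a way that it is invariant under Taylor
expansion.

The second is to go back from a valuation to a specialization. In
characteristic zero this is done by local uniformization
\cite[1.38]{gillet}, \cite[3.5]{NS}. As Huber and Kelly \cite{HK}
did for differential forms, and Kelly and Morrow \cite{KM} for
$K$-theory, we use the following result instead. See
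\cite[6.5.8(ii) and 6.5.21]{GR} and \cite[\S2]{KM}; in
characteristic zero it also follows from Zariski's Uniformization
Theorem.

\begin{theorem}[Gabber--Ramero]\label{gr}
Let $V$ be a valuation ring containing a perfect field $k$. Then
$\Omega^1_{V/k}$ is a flat $V$-module, and the cotangent complex
satisfies $H_i(\mathbb{L}_{V/k})=0$ for $i>0$.
\end{theorem}

\bigskip

We also obtain two irreducibility theorems over a perfect field of
positive characteristic. First, Kolchin's theorem holds for
$F$-pure local complete intersections (Theorem \ref{fpure}).
Second, it is asked in \cite{BPR} whether every irreducible
variety has a proper birational model with irreducible arc scheme.
Up to dimension three this follows from resolution of
singularities. We prove it in dimension four (Theorem
\ref{fourfold}); we do not settle the question in higher
dimension.

\bigskip

The paper is arranged as follows. Section \ref{sec-val} treats arc
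schemes of valuation rings, and Section \ref{sec-gen} introduces
generic arcs. Sections \ref{sec-inv} and \ref{sec-blow} construct
valuations, from specializations of arcs and from blow-ups. The
main theorem is proved in Section \ref{sec-decomp}, and the two
irreducibility theorems in Sections \ref{sec-fpure} and
\ref{sec-model}. Section \ref{sec-ex} shows by examples that two
natural simplifications of the criterion are false, and lists the
questions we leave open.

\subsection*{Notation}

The base field $k$ is perfect unless we say otherwise. We write
$\LL_n(X)$ and $\LL(X)$ for the jet schemes and the arc scheme of
a $k$-scheme $X$, and $\pi_n$, $\pi^m_n$ for the truncation
morphisms; see \cite[\S2]{NS}. If $X=\Spec A$ we also write
$\LL_n(A)$ and $\LL(A)$. A point $\varphi$ of $\LL(X)$ with values
in a field $K$ is a morphism $\Spec K[[t]]\to X$, and
$\varphi(0)$, $\varphi(\eta)$ are the images of the closed and the
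generic point. Closed subsets carry their reduced structure. A
local ring $A$ has maximal ideal $\fm_A$ and residue field
$\kappa_A$. Valuations on rings are written additively and may
take the value $\infty$ on non-zero elements.

\section{Arc spaces of valuation rings and fields}

\subsection{Valuation rings}\label{sec-val}

\begin{prop}\label{flat}
Let $A$ be an integral $k$-algebra such that $\Omega^1_{A/k}$ is
flat and $H_1(\mathbb{L}_{A/k})=0$. Then $\LL(A)$ is integral, and
its generic point lies over the generic point of $\Spec A$.
\end{prop}
\begin{proof}
Put $\LL_n(A)=\Spec B_n$, so that $B_0=A$. We show that $B_{n+1}$
is a filtered colimit of polynomial algebras over $B_n$. It will
follow that $\varinjlim B_n$ is a domain containing $A$, which is
the assertion.

Write $A=P/I$ with $P$ a polynomial algebra over $k$, and put
$F=\Omega^1_{P/k}\otimes_PA$. By our hypotheses, the sequence
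$$0\to I/I^2\to F\to\Omega^1_{A/k}\to0$$
is exact and stays exact after tensoring with $B_n$. Lift the
universal $n$-jet of $A$ to a morphism $j:P\to B_n[t]/(t^{n+2})$.
For $g\in I$ we have $j(g)=o(g)t^{n+1}$, where $o:I/I^2\to B_n$ is
$A$-linear. Over a $B_n$-algebra $C$, the $(n+1)$-jets of $A$
lifting the universal $n$-jet are the maps
$j+t^{n+1}\theta\circ d$, where $\theta:F\to C$ is $A$-linear and
$o(g)+\theta(dg)=0$ for all $g\in I$. Therefore
$$B_{n+1}=\mathrm{Sym}_{B_n}(M)/(e-1),\qquad
M=\frac{B_ne\oplus(F\otimes_AB_n)}{\langle o(g)e+dg\mid g\in I\rangle},$$
and there is an exact sequence
$$0\to B_ne\to M\to\Omega^1_{A/k}\otimes_AB_n\to0.$$
By Lazard's theorem, the last term is a filtered colimit of finite
free modules $N_i$. Pulling back the extension, we write $M$ as a
filtered colimit of modules $B_ne\oplus N_i$, with transition maps
fixing $e$. Thus $B_{n+1}$ is a filtered colimit of the
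$B_n$-algebras $\mathrm{Sym}_{B_n}(N_i)$.
\end{proof}

Combining this with Theorem \ref{gr} gives the following extension
of \cite[3.5]{NS}.

\begin{theorem}\label{valring}
If $V$ is a valuation ring containing the perfect field $k$, then
$\LL(V)$ is integral, and its generic point lies over the generic
point of $\Spec V$.\qed
\end{theorem}

\subsection{Generic arcs}\label{sec-gen}

In particular, $\LL(\kappa)$ is integral for every field $\kappa$
containing $k$. Its generic point is the \textit{generic arc} of
$\kappa$. If $x$ is a point of a $k$-scheme $X$, with closure $Z$,
then $\LL(\kappa(x))$ is the subspace $\LL(Z)\cap\pi_0^{-1}(x)$ of
$\LL(X)$. We denote its generic point by $\gamma_x$.

We need a construction from \cite[2.12]{IK}, also used in
\cite[3.6]{NS}. The \textit{shift} of an arc
$\varphi:\Spec K[[t]]\to X$ is the arc $\varphi^+$ obtained from
$\varphi$ by the substitution
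$$K[[t]]\to K((s))[[t]],\qquad t\mapsto s+t.$$
The substitution factors through $K[[s]][[t]]$, so $\varphi^+$
specializes to $\varphi$. It sends non-zero elements to units, so
$\varphi^+$ is an arc of the field $\kappa(\varphi(\eta))$.

\begin{lemma}\label{generic}
Let $X$ be a $k$-scheme.
\begin{enumerate}
\item Every $\varphi\in\LL(X)$ is a specialization of
$\gamma_{\varphi(\eta)}$. Hence each irreducible component of
$\LL(X)$ is the closure of $\gamma_x$ for a unique $x\in X$.
\item If $Z$ is the closure of $x\in X$, the only generization of
$\gamma_x$ in $\LL(Z)$ is $\gamma_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The arc $\gamma_{\varphi(\eta)}$ specializes to $\varphi^+$.
Uniqueness holds because $\gamma_x(0)=x$.

(2) If $\varphi$ is such a generization, then $\varphi(0)$ is a
generization of $x$ in $Z$, so it equals $x$. Thus
$\varphi\in\LL(\kappa(x))$, and $\varphi$ is also a specialization
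of $\gamma_x$.
\end{proof}

\begin{definition}
An extension $\lambda/\kappa$ of fields containing $k$ is
arc-separable if $\LL(\lambda)\to\LL(\kappa)$ is dominant, that
is, if it maps the generic arc to the generic arc.
\end{definition}

\begin{lemma}\label{sep}
Separable extensions of $\kappa$ are arc-separable. The converse
holds if $\kappa$ is finitely generated over $k$, of transcendence
degree at most one.
\end{lemma}
\begin{proof}
A separable extension is formally smooth, so
$\LL(\lambda)\to\LL(\kappa)$ is surjective \cite[2.5(4a)]{NS}. For
the converse we may assume that $\kappa$ is imperfect, of
characteristic $p$. Then $\kappa$ is finite separable over some
$k(y)$, and $\kappa^{1/p}=\kappa(y^{1/p})$. If $\lambda/\kappa$ is
not separable then $y\in\lambda^p$, so every arc of $\lambda$
sends $y$ to a series without linear term. This closed condition
fails for the arc $\kappa\to\kappa[[t]]$ given by $y\mapsto y+t$.
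\end{proof}

\section{Components of arc spaces}

Let $X$ be a $k$-scheme of finite type and $Z$ a closed subset,
with ideal $I$. A \textit{valuation of $(X,Z)$} is a morphism
$\Spec V\to X$, with $V$ a valuation ring, that maps the closed
point into $Z$ and the generic point into $X\setminus Z$. We then
write $\gamma_V\in\LL(Z)$ for the image of the generic arc of
$\kappa_V$.

\subsection{Invariant valuations}\label{sec-inv}

For a power series $b\in W[[t]]$ over a ring $W$, the Hasse
derivatives $D_jb$ are defined by $b(t+u)=\sum_{j\geq0}(D_jb)u^j$.

\begin{lemma}\label{gauss}
Let $W$ be a valuation ring, and let $f_1,\ldots,f_r\in W[[t]]$ be
series with coefficients in $\fm_W$, not all zero. There exists a
valuation $v\geq0$ on $W[[t]]$, with values in some totally
ordered group, such that
\begin{enumerate}
\item $0<\min_iv(f_i)<\infty$;
\item $v(D_jb)\geq v(b)$ for all $b\in W[[t]]$ and all $j\geq0$.
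\end{enumerate}
\end{lemma}
\begin{proof}
For each sufficiently large integer $N$, the coefficients of
$t^0,\ldots,t^{N-1}$ in $f_1,\ldots,f_r$ generate an ideal $cW$
with $0\neq c\in\fm_W$. The ideals $\bigcap_nc^nW$ and $\sqrt{cW}$
are consecutive primes of $W$. Dividing by the first and
localizing at the second, we get a valuation ring of rank one in
which $c$ is a non-zero non-unit. So there is a valuation
$w_N:W\to[0,\infty]$ with $w_N(c)=N$. Put
$$v_N\Big(\sum_na_nt^n\Big)=\min_n\big(w_N(a_n)+n\big).$$
The minimum exists because $w_N\geq0$, and $v_N$ is a valuation by
Gauss's lemma. By the choice of $c$, and because
$D_j(t^n)=\binom{n}{j}t^{n-j}$, we have
\begin{equation}\label{est}
N\leq\min_iv_N(f_i)<2N,\qquad v_N(D_jb)\geq v_N(b)-j.
\end{equation}

Choose a non-principal ultrafilter on the set of these integers
$N$, and let $\R^*$ be the corresponding ultrapower of the ordered
group $\R$. Let $\Gamma$ be the quotient of $\R^*$ by the convex
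subgroup of classes of bounded sequences. Put $v(b)=\infty$ if
$v_N(b)=\infty$ for almost all $N$ (in the sense of the
ultrafilter). Otherwise let $v(b)$ be the class of $(v_N(b))_N$ in
$\Gamma$. This is a non-negative valuation. In $\Gamma$, the
sequence $(N)_N$ is positive and every constant sequence is zero.
So (1) and (2) follow from (\ref{est}).
\end{proof}

\begin{prop}\label{extract}
If $\gamma\in\LL(Z)$ has a generization in
$\LL(X)\setminus\LL(Z)$, then $\gamma$ is a specialization of
$\gamma_V$ for some valuation $V$ of $(X,Z)$.
\end{prop}
\begin{proof}
We may assume that $X=\Spec A$. Choose a valuation ring $W$ and a
morphism $\Spec W\to\LL(X)$ that maps the closed point to $\gamma$
and the generic point outside $\LL(Z)$. It corresponds to a
morphism $\phi:A\to B=W[[t]]$. The images $f_1,\ldots,f_r$ of a
finite system of generators of $I$ have their coefficients in
$\fm_W$ and are not all zero. Let $v$ be given by Lemma
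\ref{gauss}, let $\fp=v^{-1}(\infty)$, and let $V$ be the
valuation ring of $v$ in the fraction field $L$ of $B/\fp$. By
property (1), the composition $A\to B\to V$ is a valuation of
$(X,Z)$.

Consider the Taylor morphism $T:B\to B[[u]]$, $b(t)\mapsto
b(t+u)$. By property (2), it induces a morphism $T:B/\fp\to
L[[u]]$ with
$$T(b)\in b\cdot(1+uV[[u]])\qquad\mbox{for all }b.$$
Since $1+uV[[u]]$ is a group, $T$ extends to $L$ and the same
relation holds there. So $T$ maps $V$ into $V[[u]]$, and it maps
$\fm_V$ to series with coefficients in $\fm_V$. It therefore
induces an arc $\psi:\kappa_V\to\kappa_V[[u]]$.

The map $T\circ\phi:A\to B[[u]]$ defines a morphism $h:\Spec
B\to\LL(X)$. By construction, the image of $\psi$ in $\LL(X)$ is
the image under $h$ of the prime ideal $\{v>0\}$. The ring $B$ is
local, and $h$ maps its closed point to $\gamma$, because setting
$t=0$ in $b(t+u)$ gives $b(u)$. So the image of $\psi$ specializes
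to $\gamma$, and hence so does $\gamma_V$.
\end{proof}

\subsection{Limits of blow-ups}\label{sec-blow}

For a coherent ideal $\fa$ of $\OO_X$ with zero set $Z$, let
$X_\fa$ be the blow-up of $\fa$ and put $E_\fa=X_\fa\times_XZ$.
The $X_\fa$ form a cofiltered system: there is at most one
$X$-morphism between two of them, and $X_{\fa\fb}$ maps to $X_\fa$
and $X_\fb$. The next lemma is familiar from rigid geometry (see
\cite{FK}); we prove the version that we need.

\begin{lemma}\label{limit}
For every compatible family of points $y_\fa\in E_\fa$, there is a
valuation $V$ of $(X,Z)$ whose residue field is
$\varinjlim\kappa(y_\fa)$, as a field over $X$.
\end{lemma}
\begin{proof}
Let $A$ be the local ring of $X$ at the common image of the
$y_\fa$, and let $R$ be the local ring
$\varinjlim\OO_{X_\fa,y_\fa}$. The ideal $IR$ is generated by a
non-zero-divisor $\varpi\in\fm_R$. We show that $V=R/\fp$ has the
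required properties, where $\fp=\bigcap_n\varpi^nR$.

Let $g_1,g_2\in R$ with $g_1\notin\fp$. Each $\OO_{X_\fa,y_\fa}$
is a localization of an algebra $A[\fa/b]$, in which $b$ generates
$\fa$, and $\fa$ contains a power of $I$. So there are
$a_1,a_2,b\in A$ such that $bg_i\in a_iR^\times$ and $b$ divides a
power of $\varpi$ in $R$. In particular $b$ is a non-zero-divisor
of $R$, and $a_1\notin\varpi^nR$ for some $n$.

Extend $(a_1,a_2)+I^nA$ to a coherent ideal $\fb\supset I^n$ on
$X$. It becomes invertible on $X_{\fb I}$, so the ideal
$(a_1,a_2,\varpi^n)$ of $R$ is principal. As $R$ is local, one of
the three elements generates it, and this element is not
$\varpi^n$. Cancelling $b$, we see that one of $g_1$, $g_2$
divides the other. The case $g_2=a_2=0$ shows that $g_1$ divides a
power of $\varpi$.

No power of $\varpi$ lies in $\fp$. So $R\setminus\fp$ is the set
of divisors of powers of $\varpi$, and $\fp$ is prime. Thus $V$ is
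a valuation ring with the same residue field as $R$, and $0\neq
IV\subset\fm_V$.
\end{proof}

\subsection{Decomposition into irreducible components}\label{sec-decomp}

Put
$$\partial(X,Z)=\LL(Z)\cap\overline{\LL(X)\setminus\LL(Z)}.$$
The arc scheme of a $k$-scheme of finite type has finitely many
irreducible components \cite[3.16]{NS}. So $\partial(X,Z)$ is the
set of points of $\LL(Z)$ that have a generization outside
$\LL(Z)$.

\begin{theorem}\label{boundary}
Let $X$ be a scheme of finite type over a perfect field, and $Z$ a
closed subset. Then
$$\partial(X,Z)=\bigcup_V\overline{\{\gamma_V\}}
=\bigcap_\fa\overline{\mathrm{Im}\big(\LL(E_\fa)\to\LL(Z)\big)},$$
where $V$ runs through the valuations of $(X,Z)$ and $\fa$ through
the coherent ideals with zero set $Z$.
\end{theorem}
\begin{proof}
The first set is contained in the second by Proposition
\ref{extract}. Let $V$ be a valuation of $(X,Z)$. By Theorem
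\ref{valring}, the image of the generic point of $\LL(V)$ is a
generization of $\gamma_V$ outside $\LL(Z)$. This proves the first
equality. Moreover, the ideal $\fa V$ is finitely generated and
non-zero, hence invertible. So $\Spec V\to X$ lifts to $X_\fa$,
and $\gamma_V$ lifts to $\LL(E_\fa)$. Thus the second set is
contained in the third.

Now let $\gamma$ belong to the third set. The schemes
$$\LL(E_\fa)\times_{\LL(X)}\Spec\OO_{\LL(X),\gamma}$$
are non-empty, because $\LL(E_\fa)$ has finitely many irreducible
components. They are quasi-compact and quasi-separated. For the
constructible topology they are therefore compact Hausdorff
spaces, with continuous transition maps, and their inverse limit
is non-empty. Take a point of this limit, and let $K$ be the
colimit of the residue fields of its coordinates. We obtain
compatible arcs $\varphi_\fa:\Spec K[[t]]\to E_\fa$ whose common
image in $\LL(X)$ specializes to $\gamma$.

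Apply Lemma \ref{limit} to the points $y_\fa=\varphi_\fa(\eta)$.
The shifts $\varphi_\fa^+$ are compatible arcs of the fields
$\kappa(y_\fa)$, so they define an arc of $\kappa_V$. Its image in
$\LL(X)$ specializes to $\gamma$, and hence so does $\gamma_V$.
\end{proof}

When a resolution is available, a single model suffices.

\begin{cor}\label{res}
Let $h:Y\to X$ be a proper morphism that is an isomorphism over
$X\setminus Z$. Assume that $Y$ is smooth and that $E=h^{-1}(Z)$
is nowhere dense in $Y$. Then $\partial(X,Z)$ is the closure of
the image of $\LL(E)$.
\end{cor}
\begin{proof}
Every valuation of $(X,Z)$ lifts to $Y$, so Theorem \ref{boundary}
gives one inclusion. The other holds because $\LL(Y\setminus E)$
is dense in $\LL(Y)$.
\end{proof}

\begin{theorem}\label{main}
Let $X_0$ be a scheme of finite type over an arbitrary field
$k_0$. Let $k$ be the perfect closure of $k_0$ and put
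$X=X_0\times_{k_0}k$. For a point $x\in X$ with closure $Z$, the
following are equivalent:
\begin{enumerate}
\item[(a)] $\gamma_x$ is the generic point of an irreducible
component of $\LL(X)$;
\item[(b)] there is no local morphism from $\OO_{X,x}$ to a
valuation ring $V$ such that $\fm_xV\neq0$ and
$\kappa_V/\kappa(x)$ is arc-separable;
\item[(c)] there is a coherent ideal $\fa$ with zero set $Z$ such
that $\kappa(y)/\kappa(x)$ is not arc-separable for any point
$y\in X_\fa$ above $x$;
\item[(d)] for every integral closed subscheme $X'\supsetneq Z$ of
$X$, there is a proper birational morphism $Y\to X'$ such that
$\gamma_x$ is not in the image of $\LL(Y)$.
\end{enumerate}
Call $x$ sharp if these conditions hold. Sending $x$ to the image
of $\overline{\{\gamma_x\}}$ defines a bijection from the set of
sharp points of $X$ to the set of irreducible components of
$\LL(X_0/k_0)$.
\end{theorem}
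\begin{proof}
By Lemma \ref{generic}(2), condition (a) means that
$\gamma_x\notin\partial(X,Z)$. The same lemma gives the following
fact, for a field $\lambda$ and a morphism $\Spec\lambda\to Z$:
\begin{itemize}
\item[$(*)$] the image of the generic arc of $\lambda$ specializes
to $\gamma_x$ if and only if $\Spec\lambda$ maps to $x$ and
$\lambda/\kappa(x)$ is arc-separable.
\end{itemize}
So the first equality of Theorem \ref{boundary} shows that (a) and
(b) are equivalent. By Lemma \ref{generic}(1), $\LL(E_\fa)$ is the
closure of a finite set of arcs $\gamma_y$. So the second equality
shows that (a) and (c) are equivalent.

Assume (c), and let $Y\subset X_\fa$ be the strict transform of
$X'$. If $\gamma_x$ were the image of $\varphi\in\LL(Y)$, then the
point $y=\varphi(\eta)$ would contradict (c), by Lemma
\ref{generic}(1) and $(*)$. Thus (d) holds.

Assume that (b) fails for some $V$, and let $X'$ be the closure of
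the image of $\Spec V$. Then $X'\supsetneq Z$, and $\Spec V$ lifts
to every proper birational model of $X'$. So does
$\gamma_x=\gamma_V$, and (d) fails.

Finally, $\LL(X)\to\LL(X_0/k_0)$ is a homeomorphism
\cite[3.1(3)]{NS}, so the last assertion follows from Lemma
\ref{generic}(1).
\end{proof}

\begin{remark}
1. The generic points of $X$ are sharp, since they admit no
morphism as in (b). The other smooth points are not: the
$\fm_x$-adic order is a valuation whose residue field is purely
transcendental over $\kappa(x)$. So the components not contained
in $\LL(nSm(X))$ correspond to the generic points at which $X$ is
smooth, as in \cite[3.15]{NS}. The small components correspond to
the sharp points of $nSm(X)$.

2. If $X$ is irreducible, $\LL(X)$ is irreducible exactly when the
generic point is the only sharp point. If $\dim nSm(X)\leq1$, for
instance if $X$ is a reduced surface or a normal threefold, then
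by Lemma \ref{sep} this can be tested with ordinary separability
in (b) or (c).
\end{remark}

\subsection{$F$-pure complete intersections}\label{sec-fpure}

Let $k$ have characteristic $p>0$. A local ring $A$ of a
$k$-scheme of finite type is \textit{$F$-pure} if it has a
Frobenius splitting, that is, an additive map $\sigma:A\to A$ with
$\sigma(g^ph)=g\sigma(h)$ and $\sigma(1)=1$.

We recall three facts about $\A^n_k$. The log discrepancy of a
divisorial valuation $v=q\cdot\mathrm{ord}_E$ is
$a(v)=q\,(1+\mathrm{ord}_E(\omega))$, where
$\omega=dx_1\wedge\cdots\wedge dx_n$. The Cartier operator sends
$h\omega$ to $\Phi(h)\omega$, for an additive map $\Phi$ with
$\Phi(g^ph)=g\Phi(h)$.
\begin{enumerate}
\item[(i)] Let $C\subset\LL_m(\A^n_k)$ be an irreducible closed
subset that does not dominate $\A^n_k$. The order of vanishing
along the generic point of $\pi_m^{-1}(C)$ is a divisorial
valuation $v$, and $a(v)\leq\mathrm{codim}\,C$. This is due to
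\cite{ELM} in characteristic zero; for perfect fields see
\cite{Zhu} or \cite[\S1.2]{CdFD}.
\item[(ii)] For a divisorial valuation $v$, we have
$p\,v(\Phi(h))\geq v(h)-(p-1)a(v)$ (compare \cite{HW}). Indeed, if
$e_1,\ldots,e_n$ are coordinates at the generic point of
$E=\{e_1=0\}$, the Cartier operator maps multiples of
$e_1^j\,\frac{de_1}{e_1}\wedge de_2\wedge\cdots\wedge de_n$ to
multiples of the same form with $j$ replaced by $\lceil
j/p\rceil$.
\item[(iii)] Let $S$ be a local ring of $\A^n_k$ and
$f_1,\ldots,f_c\in\fm_S$ a regular sequence. If
$S/(f_1,\ldots,f_c)$ is $F$-pure, then $\Phi(g(f_1\cdots
f_c)^{p-1})=1$ for some $g\in S$. This is Fedder's criterion
\cite{fedder}.
\end{enumerate}

\begin{theorem}\label{fpure}
Let $X$ be a scheme of finite type over a perfect field of
characteristic $p>0$, whose local rings are $F$-pure complete
intersections. Then the only sharp points of $X$ are its generic
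points. In particular, $\LL(X)$ is irreducible if $X$ is.
\end{theorem}
\begin{proof}
Suppose that $x$ is sharp and not generic, and let $Z$ be its
closure. We may assume that $X$ is defined in an open subset of
$\A^n_k$ by a regular sequence $f_1,\ldots,f_c$. Put $f=f_1\cdots
f_c$, $S=\OO_{\A^n_k,x}$, $A=\OO_{X,x}$ and $\kappa=\kappa(x)$.

\textit{Step 1: a valuation on $S$.} As
$\gamma_x\notin\partial(X,Z)$, it has an open neighborhood
$\pi_l^{-1}(U)$ disjoint from $\LL(X\setminus Z)$. The Noetherian
schemes $(\pi^m_l)^{-1}(U)\cap\LL_m(X\setminus Z)$ have affine
transition maps and empty limit, so one of them is empty. For this
$m$, let $C$ be an irreducible component of $\LL_m(X)$ through
$\pi_m(\gamma_x)$. Its generic point lies over $Z$, hence over
$x$. Since $\LL_m(X)$ is cut out by $c(m+1)$ equations, (i)
provides a $\Z$-valued divisorial valuation $v$, centered at $x$,
with
$$a(v)\leq c(m+1)\leq v(f).$$

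\textit{Step 2: a filtration on $A$.} Choose $g$ as in (iii) and
put $\sigma(h)=\Phi(gf^{p-1}h)$. This map preserves each ideal
$f_iS$, so it induces a Frobenius splitting of $A$. By (ii) and
Step 1, we have $p\,v(\sigma(h))\geq v(h)$ on $S$. For $j\in\Z$,
let $J_j$ be the image in $A$ of $\{h\in S\mid v(h)\geq j\}$. Then
$J_0=A$, $J_1=\fm_A$ and $\sigma(J_j)\subset J_{\lceil
j/p\rceil}$. So $\sigma$ induces maps $G_{pj}\to G_j$ on the
graded ring $G=\bigoplus_jJ_j/J_{j+1}$.

If $h\in\fm_S\setminus\fm_S^2$, then $S/(h)$ is regular, and (iii)
and (ii) give $v(h)\leq a(v)$. Hence $J_j\subset\fm_A^2\neq\fm_A$
for large $j$, so that $G\neq G_0$.

We claim that a relation $\sum_ic_ig_i^p=0$, with $g_i\in G$ and
with $c_i\in\kappa$ linearly independent over $\kappa^p$, forces
all $g_i$ to vanish. The map $\sigma$ is non-zero on $G_0=\kappa$,
and $[\kappa:\kappa^p]$ is finite. So for each index $i_0$ there
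is $b\in\kappa$ with $\sigma(bc_i)=\delta_{i,i_0}$. Multiplying
the relation by $b$ and applying $\sigma$ gives $g_{i_0}=0$, as
claimed. This property passes to localizations. Thus $G$ is
reduced and, by Mac Lane's criterion, its localizations at minimal
primes are separable field extensions of $\kappa$.

\textit{Step 3: a valuation on $A$.} Take $h\in J_j\setminus
J_{j+1}$ with $j\geq1$, and a minimal prime of $G$ that does not
contain the class of $h$. The algebra
$\bigoplus_{i\in\Z}J_iu^{-i}\subset A[u,u^{-1}]$ reduces to $G$
modulo $u$. Let $R$ be its localization at the corresponding
prime. The maximal ideal of $R$ is generated by the
non-zero-divisor $u$, so $V=R/\bigcap_iu^iR$ is a discrete
valuation ring. The morphism $A\to V$ is local, it sends $h$ to a
unit times $u^j$, and $\kappa_V/\kappa$ is separable. By Lemma
\ref{sep}, this contradicts Theorem \ref{main}(b).
\end{proof}

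\subsection{Birational models}\label{sec-model}

Small components that lie over closed points of the base can be
removed by gluing the singular locus onto a smooth part of the
variety.

\begin{prop}\label{pinch}
Let $f:Y\to X$ be a birational morphism of integral projective
$k$-schemes such that $\Sigma=f(nSm(Y))$ is finite. Then there is
a birational morphism $Y'\to X$, with $Y'$ integral and
projective, such that $\LL(Y')$ is irreducible.
\end{prop}
\begin{proof}
We may assume that $d=\dim X\geq1$. Blow up $f^{-1}(\Sigma)$ and
normalize. The fiber over each $x\in\Sigma$ then has codimension
one, so it contains a smooth closed point $y_x$ of $Y$. Blow up
these points too. The new $Y$ is still smooth outside
$f^{-1}(\Sigma)$, and its smooth locus contains a copy $P_x$ of
$\PP^{d-1}_{\kappa(y_x)}$ over each $x\in\Sigma$. Put
$$B_x=nSm(Y)\cap f^{-1}(x),\qquad T_x=\PP^{d-1}_{\kappa(x)}.$$

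Since $\dim B_x\leq d-1$, a suitable power $H$ of an ample line
bundle on $Y$ has, on each $B_x$, a system of $d$ sections without
common zero. We may also assume that $H|_{P_x}=\OO(N)$ with
$N=N_x\geq2$. On $P_x$ we take the sections
$$u_0^N,\qquad u_i^N+u_0^{N-1}u_i\quad(1\leq i\leq d-1).$$
These choices define a morphism
$$g:C=\coprod_{x\in\Sigma}(B_x\sqcup P_x)\longrightarrow
T=\coprod_{x\in\Sigma}T_x$$
over $X$, with $g^*\OO(1)=H|_C$. It is therefore finite. Each
$P_x\to T_x$ is surjective and generically \'etale, since the
polynomial $u^N+u$ has non-zero derivative and $\kappa(x)$ is
perfect.

As $Y$ and $T$ are projective, the pushout $Y'=Y\sqcup_CT$ is a
scheme \cite[5.4]{ferrand}. It contains $T$ as a closed subscheme,
and the morphism $q:Y\to Y'$ is finite, surjective, and restricts
to an isomorphism $Y\setminus C\to Y'\setminus T$. Since $\OO_T\to
g_*\OO_C$ is injective, so is $\OO_{Y'}\to q_*\OO_Y$. Hence $Y'$
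is integral, of finite type by the Artin--Tate lemma, and proper.
The bundles $H$ and $\OO_T(1)$ glue to a line bundle on $Y'$
\cite[2.2]{ferrand}, which is ample because its pullback by $q$
is. The morphism $f$ descends to a birational morphism $Y'\to X$.

Let $M$ be the closure of $\LL(Y'\setminus T)$ in $\LL(Y')$. It is
irreducible, as $Y'\setminus T$ is smooth, and it contains
$\LL(Y')\setminus\LL(T)$ by Lemma \ref{generic}(1). The arc scheme
of the smooth locus of $Y$ is irreducible, so it maps into $M$. It
contains $\LL(P_x)$, whose image is dense in the irreducible
scheme $\LL(T_x)$ by Lemma \ref{sep}. Hence $M=\LL(Y')$.
\end{proof}

\begin{theorem}\label{fourfold}
Let $X$ be an integral separated scheme of finite type and of
dimension four over a perfect field $k$. There is a projective
birational morphism $Y\to X$, with $Y$ integral, such that
$\LL(Y)$ is irreducible.
\end{theorem}
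\begin{proof}
In characteristic zero we take $Y=X$, so let $k$ have positive
characteristic. Irreducibility of the arc scheme passes to
non-empty open subschemes. By Chow's lemma we may thus assume that
$X$ is projective. Among the birational morphisms $f:Y\to X$ with
$Y$ integral and projective, choose one for which the closed set
$\Sigma=f(nSm(Y))$ is minimal. By Proposition \ref{pinch}, it is
enough to show that $\Sigma$ is finite.

Suppose that $\Sigma$ contains a non-closed point $x$. Choose a
regular function $u$ on a neighborhood $U$ of $x$ whose value in
$\kappa(x)$ is transcendental over $k$. The generic fiber $Y_u$ of
$f^{-1}(U)\to\A^1_k$ is an integral quasi-projective threefold
over $k(u)$, and it contains $f^{-1}(x)$. The field $k(u)$ is
differentially finite over the perfect field $k$. So, by the
theorem of Cossart and Piltant \cite{CP}, there is a projective
birational morphism from a regular scheme to $Y_u$ that is an
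isomorphism over the regular locus. This morphism is the blow-up
of a closed subscheme $D_u$ \cite[8.1.24]{Liu}, which must be a
Cartier divisor on the regular locus of $Y_u$.

The schematic closure $D$ of $D_u$ in $Y$ has the same associated
points as $D_u$. Those in the smooth locus of $Y$ have codimension
one, so $D$ is a Cartier divisor on that locus. The blow-up of $D$
is therefore smooth over $k$ at all points above the smooth locus
of $Y$, and at all points above $Y_u$. Its non-smooth locus maps
into $\Sigma\setminus\{x\}$, contrary to the minimality of
$\Sigma$.
\end{proof}

\subsection{Two examples}\label{sec-ex}

Again $k$ has characteristic $p>0$.

\subsubsection*{Arc-separability cannot be replaced by separability}

For $n\geq1$, let $X$ be the hypersurface
$$x_0^p+y_1x_1^p+\cdots+y_nx_n^p=0$$
in $\A^{2n+1}_k$. The case $n=1$ is classical, and we recall
hypersurfaces of this kind from \cite{BPR}. The singular locus is
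$Z=\{x_0=\cdots=x_n=0\}$; let $z$ be its generic point. The
blow-up of $Z$ is smooth, and its exceptional divisor $E\subset
Z\times\PP^n$ is given by $u_0^p+\sum_iy_iu_i^p=0$. By Corollary
\ref{res} and $(*)$, the point $z$ is sharp if and only if
$\gamma_z$ does not lift to $E$.

An arc $(y_i(t))$ of $Z$ over a perfect field $K$ lifts to $E$
exactly when $y_0=1,y_1,\ldots,y_n$ are linearly dependent over
$K((t^p))$. For $n\geq p$ this always holds. For $n<p$ it forces
the vanishing of $\det(D_jy_i)_{0\leq i,j\leq n}$. This
determinant is non-zero for $y_i=t^i$, and hence for $\gamma_z$.
So $z$ is sharp if and only if $n<p$. Yet for every $n$, the
equation of $E$ shows that each valuation of $(X,Z)$ centered at
$z$ has a residue field that is inseparable over $\kappa(z)$.

\subsubsection*{Valuations on subvarieties are needed}

Let $X$ be the hypersurface
$$x^p-sxz^{p-1}=yz^p$$
in $\A^4_k$. It is smooth outside the plane $Z=\{x=z=0\}$. Its
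normalization is $Y=\Spec k[w,z,s]$, with $x=wz$ and $y=w^p-sw$.
The preimage of $Z$ is generically \'etale over $Z$, so $\LL(X)$
is irreducible by Corollary \ref{res}. In particular, the generic
point $\zeta$ of the $y$-axis is not sharp. But $y=w^p$ at the
point of $Y$ above $\zeta$. So no valuation of the function field
of $X$ is centered at $\zeta$ with arc-separable residue field.
This also shows that the image of $\LL(Y)\to\LL(X)$ is not closed.

\begin{remark}
We leave three questions open.

1. Can one restrict to discrete valuation rings in Theorem
\ref{main}(b)? This would follow from local uniformization, by
taking the order valuation at a regular center of $V$. It is close
to the open hypothesis (R3) of \cite[\S2]{ADF}.

2. Does Theorem \ref{fpure} hold for all $F$-pure varieties? Our
proof uses the number of equations in Step 1.

3. Does Theorem \ref{fourfold} hold in dimension at least five, or
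with $Y$ normal? The models produced by Proposition \ref{pinch}
are not normal in general.
\end{remark}

\end{document}
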